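\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\sK}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\hgt}{ht}

\title[Random covers without recurrence]{Random covers of infinite translation surfaces, without recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper and Trevi\~no proved that almost every finite cover of a finite area translation surface of infinite type is ergodic, provided that the Teichm\"uller trajectory recurs modulo the Veech group. We drop the recurrence hypothesis. On any such surface, a random cover of degree $d\geq 3$ almost surely inherits ergodicity in each direction outside a set of Hausdorff dimension at most $1/2$. The same holds for every transitive monodromy group if the cone points are finite in number, or if covers may branch over them. In every ergodic direction, a random cover is at least as likely to be ergodic as two random elements of the monodromy group are to act transitively. A single surface shows that both bounds are optimal.
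\end{abstract}

\maketitle

\section{Introduction}

A \emph{translation surface} $(S,\alpha)$ consists of a connected Riemann surface and a nonzero holomorphic $1$-form on it. Away from its zeros, $\alpha$ provides coordinates $(x,y)$ that are well defined up to translation. So $S$ has a flat metric and a straight-line flow in each direction, and it can be deformed by $\SL(2,\R)$. The horizontal flow is the \emph{translation flow}. It is renormalized by the Teichm\"uller deformation $g^t(x,y)=(e^{-t}x,e^ty)$.

Throughout, $(S,\alpha)$ has finite area and \emph{infinite type}, so that $\pi_1(S)$ is free of countably infinite rank. When we call a flow \emph{ergodic}, we include the assertion that almost every orbit is defined for all time.

Let $d\geq2$ and let $G$ be a transitive subgroup of the symmetric group $\Pi_d$. Each $h\in\Hom(\pi_1(S),G)$ is the monodromy of an unbranched cover $S_h$ of degree $d$, to which we pull back $\alpha$. A \emph{random cover} is obtained by sending a basis of $\pi_1(S)$ to independent uniform elements of $G$. The resulting measure $m_G$ does not depend on the basis \cite[\S4.2]{HT}.

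Hooper and Trevi\~no \cite[Theorem 5 and Corollary 6]{HT} showed that $m_G$-almost every cover has ergodic translation flow if $g^t(S,\alpha)$ is non-divergent modulo the Veech group. This hypothesis means that, along some sequence $t_i\to\infty$, the surface $g^{t_i}(S,\alpha)$ is translation equivalent to $A_i(S,\alpha)$ for a convergent sequence of matrices $A_i$ of determinant $\pm1$. It requires affine symmetry, and it holds in no direction if the Veech group is trivial. Our purpose is to find out what is true without it.

Call a direction \emph{$G$-exceptional} if the flow on $S$ in this direction is ergodic, while the covers on which it is not ergodic have positive $m_G$-measure.

\begin{theorem}[Exceptional directions are rare]
\label{thm:main}
Let $(S,\alpha)$ be a finite area translation surface of infinite type. Suppose that the commutator subgroup $[G,G]$ is transitive, or that $\alpha$ has finitely many zeros. Then the $G$-exceptional directions form a set of Hausdorff dimension at most $1/2$.
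\end{theorem}

The proof is completed in \S\ref{sect:pinched}. For $G=\Pi_d$ with $d\geq3$, the theorem applies to every surface. It also applies to every surface and every $G$ if covers are allowed to branch over the cone points, because this amounts to deleting the zeros from $S$. We do not settle the remaining case, that of unbranched covers with $[G,G]$ intransitive and infinitely many zeros.

\begin{corollary}[Lifting ergodicity in almost every direction]
Under the hypotheses of Theorem \ref{thm:main}, $m_G$-almost every cover is ergodic in almost every direction in which $S$ is ergodic, and uniquely ergodic in almost every direction in which $S$ is uniquely ergodic.
\end{corollary}

\begin{proof}
By the mean ergodic theorem, ergodicity is a Borel condition on the pair formed by $h$ and the direction, so Fubini's theorem applies. An ergodic finite cover of a uniquely ergodic flow is uniquely ergodic \cite[Corollary 3]{HT}.
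\end{proof}

Our second result holds in every ergodic direction, for all $S$ and $G$. Let $p_n(G)$ be the probability that $n$ independent uniform elements of $G$ generate a transitive group. Then $p_n(G)\to1$ as $n\to\infty$. For example, $p_2(\Pi_2)=3/4$, and $p_2(\Pi_d)=1-1/d+O(d^{-2})$ by \cite{Dixon}.

Say that $(S,\alpha)$ has \emph{thick rank at least $n$} if there are $\rho>0$, times $t_i\to\infty$ and finite connected graphs $X_i\subset S$ with two properties: the map $H_1(X_i)\to H_1(S)$ has rank at least $n$, and every point of $X_i$ is the center of an embedded axis-parallel square of side $\rho$ in $g^{t_i}(S,\alpha)$.

\begin{theorem}[A bound in every direction]
\label{thm:bound}
Let $(S,\alpha)$ be a finite area translation surface of infinite type with ergodic translation flow. Then a random cover has ergodic translation flow with probability at least $p_2(G)$. If the thick rank is at least $n$, the probability is at least $p_n(G)$.
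\end{theorem}

See \S\ref{sect:ergodicity} for the proof. Under the hypothesis of Hooper and Trevi\~no, the base flow is ergodic by \cite[Theorem 2]{Trevino}. The thick rank is then infinite, as one sees by taking a fixed graph in the surfaces $A_i(S,\alpha)$. So Theorem \ref{thm:bound} contains their result on the ergodicity of random covers.

One might hope that exceptional directions do not exist at all. In fact neither $1/2$ nor $p_2(G)$ can be improved.

\begin{theorem}[Both bounds are attained]
\label{thm:example}
There are a finite area translation surface of infinite type without zeros, and a set $\Theta$ of uniquely ergodic directions on it of Hausdorff dimension $1/2$, with the following property. For every $\theta\in\Theta$, every $d\geq2$ and every transitive $G\subset\Pi_d$, a random cover is ergodic in direction $\theta$ with probability exactly $p_2(G)<1$.
\end{theorem}

This surface is constructed in \S\ref{sect:example}.

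\section{Context on exceptional directions}

On a closed translation surface, almost every direction is uniquely ergodic \cite{KMS}, and Masur \cite{Masur} bounded the dimension of the other directions by $1/2$. Al-Saqban, Apisa, Erchenko, Khalil, Mirzadeh and Uyanik \cite{AAEKMU} extended this bound to the directions that diverge on average. They combined a counting method from \cite{KKLM} with the height functions of Eskin and Masur \cite{EM}, which are modeled on those of \cite{EMM}. These results apply to each finite cover separately. In a fixed uniquely ergodic direction on a closed surface, Baron and Shuvaeva \cite{BS} recently showed that the cyclic cover along almost every slit is uniquely ergodic.

In infinite type, the closest work is \cite{HT}, which rests on Trevi\~no's geometric criterion for ergodicity \cite{Trevino}. The thick rank statement in Theorem \ref{thm:bound} is in the spirit of these papers. For the other results we assume no control of the geometry. We take the ergodicity of the base as given, and use the subgroup of $G$ attached to a group extension by Mackey and Zimmer \cite{Zimmer}. The monodromy of most first return loops must lie in this subgroup. In an exceptional direction there can therefore be only boundedly many essentially different return loops. This forces $g^t(S,\alpha)$ to contain, at most times, a large subsurface of bounded topology with short boundary.

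We estimate the set of such directions by the scheme of \cite{EM} and \cite{AAEKMU}. There, small complexes are enlarged by taking unions, and the process ends because the surface has finite type. Here we shrink large subsurfaces by taking intersections. The process ends because the subsurfaces have bounded topology, and infinite type keeps the height function finite.

Our example descends from the slit tori of Veech \cite{Veech} and the criterion of Masur and Smillie \cite{MS}. It uses a tree of slits of the kind introduced by Cheung \cite{Cheung}, and mixes Diophantine and Liouville steps as Cheung, Hubert and Masur do \cite{CHM}. The additional task is to handle infinitely many branch points and all groups $G$ at once.

\section{Background on covers and return loops}
\label{sect:background}

We scale $S$ to have area one and write $S^\circ$ for the complement of the zeros. Curves and graphs are polygonal, and homology has integer coefficients. Since $S$ is not compact, a null-homologous cycle bounds a unique $2$-chain, which we view as a compactly supported integer valued function. The \emph{holonomy} of a curve is $(\int dx,\int dy)$.

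\subsection{Random monodromy}
We need a standard topological fact.

\begin{lemma}
\label{lem:graph}
Let $X\subset S$ be a finite connected graph such that $H_1(X)\to H_1(S)$ is injective. Then $\pi_1(X)$ is a free factor of $\pi_1(S)$. Hence a random $h$ sends a basis of $\pi_1(X)$ to independent uniform elements of $G$.
\end{lemma}

\begin{proof}
No component of $S\smallsetminus X$ is relatively compact, since its boundary would be a nonzero element of the kernel. Triangulate $S$ with $X$ as a subcomplex. The graph dual to the edges outside $X$ has only infinite components, so it is spanned by a forest of one-ended trees. Use the relation given by each triangle to eliminate the edge through which its tree leads to infinity. Each edge is eliminated in finitely many steps. Thus $\pi_1(S)$ is the fundamental group of the graph of remaining edges, which contains $X$.
\end{proof}

\subsection{Return loops}
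From here to the end of \S\ref{sect:ergodicity}, the translation flow on $S$ is ergodic. In particular it has no closed orbits.

Let $J\subset S^\circ$ be a compact vertical segment. The first return map $T$ of $J$ is defined almost everywhere and preserves length. The \emph{return loop} of $y\in J$ follows the flow from $y$ to $Ty$ and then goes back to $y$ along $J$. It is a simple closed curve with a horizontal part and a vertical part. Its holonomy is $(r,\tau)$, where $r>0$ is the return time and $0<|\tau|\leq|J|$.

Two return loops of $J$ are \emph{parallel} if their horizontal parts are the top and bottom of a rectangle swept out by the first return of a subinterval of $J$. The parallelism classes are intervals. The \emph{return rectangles} that they sweep out have disjoint interiors. Two disjoint return loops, of possibly different segments, are \emph{parallel in $S$} if they bound an annulus.

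\begin{lemma}
\label{lem:pair}
The monodromy of a return loop is uniformly distributed in $G$. Two non-homologous return loops have independent monodromies if they belong to one segment and are based along it, or if they are disjoint and are based along an arc joining them.
\end{lemma}

\begin{proof}
A single loop has nonzero holonomy, so Lemma \ref{lem:graph} applies. For two loops $\gamma,\gamma'$, let $X$ be their union with the segment or the arc. If $H_1(X)$ does not inject, then some component of $S\smallsetminus X$ is relatively compact. Its boundary is $i\gamma+j\gamma'$, with $i,j\in\{0,\pm1\}$ not both zero. Integrating $dx$ gives $i=-j$, so the loops are homologous.
\end{proof}

Homologous loops produce commutators instead.

\begin{lemma}
\label{lem:homologous}
Let $m\geq3$, and let $\gamma_1,\dots,\gamma_m$ be homologous return loops. Assume one of the following.
\begin{enumerate}
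\item[(a)] They belong to one segment $\sigma$, and no two are parallel.
\item[(b)] They are disjoint, and no two are parallel in $S$.
\end{enumerate}
In case \textup{(b)} there is a random orbit segment $\sigma$ that crosses each $\gamma_i$ once, at a uniformly distributed point of its vertical part. In both cases $\alpha$ has a zero. Moreover, if the loops are suitably numbered and based along $\sigma$, then at least $m-2$ of the elements $h(\gamma_i\gamma_{i+1}^{-1})$ are independent, each being a nonempty product of commutators of independent uniform elements.
\end{lemma}

\begin{proof}
(a) Number the loops from bottom to top. They have the same holonomy, so they return in the same order. A regular neighborhood of $X=\sigma\cup\bigcup\gamma_i$ therefore has a boundary curve representing $\gamma_i\gamma_{i+1}^{-1}$ for each $i<m$. This curve is null-homologous, so it bounds a compact surface. At most one of these surfaces contains $X$, because two such would cover $S$. The others give at least $m-2$ relatively compact components $U_i$ of $S\smallsetminus X$, each bounded by one curve with four right angles. By Gauss--Bonnet, $U_i$ is a disk exactly when it contains no zero. It would then be a rectangle, which is excluded.

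(b) Any two of the loops bound a compact subsurface, by the proof of Lemma \ref{lem:pair}. The chains bounded by the cycles $\gamma_i-\gamma_j$ add. Ordering the loops by the signed areas of these chains, we find subsurfaces $U_i$ with disjoint interiors and $\partial U_i=\gamma_i-\gamma_{i+1}$. A return loop has total turning zero and $U_i$ is not an annulus, so $U_i$ contains a zero by Gauss--Bonnet. The flow enters $U_i$ through the vertical part of one boundary loop. By recurrence it leaves through that of the other, which has the same length. So a uniformly random orbit entering $\bigcup U_i$ provides $\sigma$. Cutting $U_i$ along $\sigma$ gives a surface with the single boundary curve $\gamma_i\gamma_{i+1}^{-1}$.

In both cases we have at least $m-2$ disjoint surfaces of positive genus attached to $\sigma$. Choose standard generators for each, so that its boundary is the product of their commutators. Together with $\sigma$ they form a graph whose homology injects, because the intersection form on it is nondegenerate. Apply Lemma \ref{lem:graph}.
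\end{proof}

\section{Ergodicity}
\label{sect:ergodicity}

In this section we prove Theorem \ref{thm:bound}, and we show that exceptional directions have very special geometry.

\subsection{Coherent paths}
Fix $h$, and let $P_h\to S$ be the associated principal $G$-cover. An invariant subset of $P_h$ meets almost every fiber in the same number of points. So $P_h$ has finitely many ergodic components, and $G$ permutes them transitively. After discarding an invariant null subset of $S$, we may take them to be strictly invariant and exactly permuted.

Call a path in $S$ \emph{coherent} if each of its lifts to $P_h$ begins and ends in the same component. Orbit segments are coherent, and so are inverses and concatenations of coherent paths. We write $[x,z]$ for a short vertical path, and $J_\epsilon(x)$ for the vertical segment of length $\epsilon$ centered at $x$.

\begin{lemma}
\label{lem:coherent}
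\begin{enumerate}
\item[(a)] For almost every $x$, as a vertical segment $J\ni x$ shrinks to $x$, the proportion of $y\in J$ for which both $[x,y]$ and $[x,Ty]$ are coherent tends to one.
\item[(b)] Suppose $S_h$ is not ergodic. Then the monodromies of the coherent loops at any one basepoint generate an intransitive group. Also, some conjugacy class of $G$ contains the monodromy of no coherent loop.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Lebesgue density theorem on vertical lines, since $T$ preserves length.

For (b), let $H$ be the stabilizer of a component. The coherent loops at a point have monodromy in one conjugate of $H$. A nontrivial invariant subset of $S_h$ assigns to almost every point of $P_h$ a nonempty proper subset of $\{1,\dots,d\}$. This assignment is $G$-equivariant and constant on components, so $H$ is intransitive. In particular $H\neq G$, and a finite group is never the union of the conjugates of a proper subgroup.
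\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Fix $x\in S^\circ$. We claim that for infinitely many $\epsilon=2^{-i}$, no homology class accounts for $9/10$ of the return loops of $J_\epsilon(x)$. Suppose a class does so at scale $\epsilon$, and let $(r,\tau)$ be its holonomy. Then $|\tau|\leq\epsilon/10$. So a subset of $J_{\epsilon/2}(x)$ of length at least $3\epsilon/10$ has return loops in this same class for the smaller segment. If the claim failed, the class would thus be the same at all small scales. This would force $\tau=0$, which is impossible.

Let $\epsilon_i(x)$ be the largest scale as in the claim that is at most $2^{-i}$. Choose $x$ uniformly in $S$. Then choose two independent uniform points of $J_{\epsilon_i(x)}(x)$, conditioned on their return loops being non-homologous. We are conditioning on an event of probability at least $1/10$. So by Lemma \ref{lem:coherent}, for each non-ergodic $h$, the two monodromies generate an intransitive group with probability tending to one. For each choice of the points, the set of $h$ for which they do so has measure $1-p_2(G)$, by Lemma \ref{lem:pair}. Integrating over $h$ gives the first statement.

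Now let $\rho$, $t_i$ and $X_i$ be as in the definition of thick rank. By deleting edges we may assume that $H_1(X_i)$ has rank $n$ and injects. The preimage of $X_i$ in $S_h$ is then connected with probability $p_n(G)$. By Fatou's lemma, it suffices to show that it is disconnected for large $i$ whenever $S_h$ is not ergodic.

Let $A\subset S_h$ be invariant, with $k$ points in almost every fiber, where $0<k<d$. Let $f(u)$ be the area of the set of points whose vertical translate by $u$ is defined and has a different value of $1_A$. Then $f(u)\to0$ as $u\to0$. In a square of side $\rho$ in $g^tS_h$, the set $A$ is a union of horizontal segments. So its density $\beta$ in the square satisfies
$$\beta(1-\beta)\rho^2\leq\sup\{f(u):|u|\leq\rho e^{-t}\}.$$
For large $i$, all the squares centered over $X_i$ therefore have $\beta\notin[1/d,1-1/d]$. But $\beta$ depends continuously on the center, and it averages to $k/d$ over each fiber. Hence the preimage of $X_i$ is disconnected.
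\end{proof}

\subsection{The geometry of an exceptional direction}
A \emph{random return loop at scale $\epsilon$} is obtained by choosing $x$ uniformly in $S$ and then $y$ uniformly in $J_\epsilon(x)$. We discard the event that this segment fails to embed in $S^\circ$, whose probability tends to zero with $\epsilon$. The law of $y$ is dominated by area.

\begin{lemma}
\label{lem:few}
Suppose the horizontal direction is $G$-exceptional, and that $[G,G]$ is transitive or $\alpha$ has no zeros. Then there is an $n\geq9$ for which the probability of each of the following events tends to zero with $\epsilon$.
\begin{enumerate}
\item[(a)] Among the return loops of $n$ independent uniform points of one random segment $J_\epsilon(x)$, no two are parallel.
\item[(b)] A sample of $n$ independent random return loops at scale $\epsilon$ consists of disjoint loops, no two of them parallel in $S$.
\end{enumerate}
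\end{lemma}

\begin{proof}
Let $p>0$ be the measure of the non-ergodic covers. Choose $m\geq3$ so that $|G|^2/m$ and $2^d(1-|G|^{-2})^{m-2}$ are both less than $p/2$, and put $n=m^2$. Let $E$ be either event. From a sample in $E$ we can select $m$ loops that are pairwise non-homologous, or $m$ that are all homologous.

In the first case, say that $h$ \emph{passes} if some conjugacy class contains none of the $m$ monodromies. Their conjugacy classes are pairwise independent by Lemma \ref{lem:pair}. By Chebyshev's inequality a given class is missed with probability at most $|G|/m$. So $h$ passes with probability less than $p/2$.

In the second case, base the loops along the arc $\sigma$ of Lemma \ref{lem:homologous}, whose choice we regard as part of the sample. Say that $h$ \emph{passes} if their monodromies generate an intransitive group. Here $\alpha$ has a zero, so $[G,G]$ is transitive. Thus the stabilizer $H$ of any nonempty proper subset of $\{1,\dots,d\}$ omits some commutator. A random commutator takes that value, and also the value $1$, with probability at least $|G|^{-2}$ each. Conditioning on the other factors, we see that a nonempty product of independent random commutators lies in $H$ with probability at most $1-|G|^{-2}$. By Lemma \ref{lem:homologous}, $h$ again passes with probability less than $p/2$.

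Now fix a non-ergodic $h$. By Lemma \ref{lem:coherent}(a), the selected based loops are all coherent, outside a set of samples whose probability tends to zero. When $\sigma$ is an orbit segment, we apply that lemma a second time, at the starting point of each loop, to reach the uniformly distributed point where $\sigma$ crosses it. Whenever the loops are coherent, $h$ passes by Lemma \ref{lem:coherent}(b). Integrating over $h$ gives $p\Pr(E)\leq\frac p2\Pr(E)+o(1)$.
\end{proof}

\begin{definition}
A \emph{piece} is a compact connected polygonal subsurface $K\subset S^\circ$, none of whose boundary curves is null-homotopic in $S^\circ$. Its \emph{complexity} is
$$\xi(K)=3\,\mathrm{genus}(K)+\#\{\text{boundary curves}\}-1.$$
The surface $(S,\alpha)$ is \emph{pinched} if there are $N$ and $a>0$ with the following property. For every $\delta>0$, the times $t\geq0$ at which $g^t(S,\alpha)$ contains a piece of complexity at most $N$, area at least $a$ and perimeter at most $\delta$ have density one.
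\end{definition}

\begin{proposition}[Exceptional implies pinched]
\label{prop:pinched}
Under the hypotheses of Lemma \ref{lem:few}, the surface $(S,\alpha)$ is pinched.
\end{proposition}

\begin{proof}
Put $a=1/(10n^2)$ and $\kappa=a/100$. Call a scale $\epsilon$ \emph{slow} if a random return loop has return time at least $\kappa/\epsilon$ with probability at least $\kappa$.

\emph{Step 1. If $\epsilon$ is small and not slow, then $S^\circ$ contains a flat cylinder of area at least $a/2$ whose holonomy $(r,\tau)$ satisfies $r\leq1/\epsilon$ and $0<|\tau|\leq\epsilon$. Moreover, the scale $|\tau|/2$ is slow.}

Consider two independent random loops, on the event that both return times are less than $\kappa/\epsilon$. Fix the first loop, with holonomy $(r,\tau)$. If the second loop meets it, then the second starting point flows into its vertical part within time $\kappa/\epsilon$, or lies within vertical distance $\epsilon$ of its horizontal part. This has probability at most $3\kappa$.

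Suppose instead that the loops bound an annulus. It contains no zeros, by Gauss--Bonnet. Its developing map to $\R^2/\Z(r,\tau)$ takes each boundary loop to a simple essential curve, so by a degree count it is injective on the interior. The function $\phi=y-\tau x/r$ ranges over an interval of length $|\tau|$ on each loop. Let $D\geq0$ be the distance between these intervals. The annulus contains a flat cylinder of area $rD$, and its own area is at most $rD+2\kappa$. If its area is less than $a$, then the second starting point lies within vertical distance $a/r+2\epsilon$ of the horizontal part of the first loop. This has probability at most $2a+4\kappa$.

Since $n\kappa+\binom n2(2a+7\kappa)<1/2$, Lemma \ref{lem:few}(b) yields such an annulus of area at least $a$. Its cylinder has area $rD\geq a/2$, and $D\geq50\epsilon$.

Let $\epsilon'=|\tau|/2$, and let $x$ lie in the middle third of the cylinder. Along an orbit, $\phi$ changes by $|\tau|$ in each circuit. So an orbit starting in $J_{\epsilon'}(x)$ must leave the cylinder before it returns. This takes time at least $rD/(4|\tau|)\geq\kappa/\epsilon'$. The middle third has area greater than $\kappa$, so $\epsilon'$ is slow.

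\emph{Step 2. Slow scales produce pieces.}
Fix $M>1$. Call $t$ \emph{good} if $g^t(S,\alpha)$ contains a piece of complexity at most $2n$, area at least $\kappa^2/(5n)$ and perimeter at most $5n/M$. Fix $\eta=e^{-L}<\kappa/4$, and let $\epsilon=e^{-u}$ be a sufficiently small slow scale.

With probability at least $\kappa/2$, a proportion at least $\kappa/2$ of the points of $J=J_\epsilon(x)$ have return time at least $\kappa/\epsilon$. With probability close to one, fewer than $n$ return rectangles account for all of $J$ except a length $\eta\epsilon$. Indeed, when this fails, the event in Lemma \ref{lem:few}(a) has conditional probability at least $\eta^{n-1}$. Choose $J$ with both properties, and let $\lambda_i$ be the heights of these rectangles. One of them, say the first, has height at least $\kappa\epsilon/(4n)$ and length at least $\kappa/\epsilon$.

Suppose that
$$e^t\lambda_1\geq M,\qquad e^t\eta\epsilon\leq1/M,\qquad e^t\lambda_i\notin(1/M,M)\ \text{ for all }i.$$
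Keep the rectangles with $e^t\lambda_i\geq M$, shrink them slightly, and attach them to a thin neighborhood of $J$. The result is a disk with fewer than $n$ bands. The kept rectangles have area at most one, so in $g^t(S,\alpha)$ their horizontal sides have length at most $1/M$. Before shrinking, they leave a length at most $n/M$ uncovered on each side of $J$. After filling in any complementary disks, we see that $t$ is good. The displayed conditions hold on all of $[u,u+L]$ except a set of measure at most $B$, where $B$ depends only on $n$ and $M$.

\emph{Step 3. Good times have density one.}
If $e^{-u}$ is small and not slow, Step 1 gives a slow scale $e^{-u'}$ with $u'>u$. It also gives a cylinder whose perimeter at time $t$ is at most $2e^{u-t}+4e^{t-u'}$. So every $t$ with $u+\log M\leq t\leq u'-\log M$ is good. Combining this with Step 2, we find that for all large $u$ the bad times in $[u,u+L]$ have measure at most $B+2\log M$. Since $L$ is arbitrarily large, they have density zero. Finally, $M$ was arbitrary.
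\end{proof}

\section{The dimension of the pinched directions}
\label{sect:pinched}

Let $u_s(x,y)=(x,y-sx)$. This map makes the direction of slope $s$ horizontal. The goal of this section is the following statement, which involves neither covers nor ergodicity.

\begin{theorem}[Pinched directions are rare]
\label{thm:dimension}
For any finite area translation surface of infinite type, the set of $s\in[0,1)$ such that $u_s(S,\alpha)$ is pinched has Hausdorff dimension at most $1/2$.
\end{theorem}

We may replace $S$ by $S^\circ$. For $g\in\SL(2,\R)$, let $|c|_g$ be the length of a curve $c$ in $g(S,\alpha)$, and let $\ell_g(c)$ be the infimum of this length over the free homotopy class. For a piece $K$, let $\ell_g(K)$ be the sum of $\ell_g(c)$ over its boundary curves.

An annulus has complexity one, and a pants decomposition of any other piece has $\xi-2$ interior curves. It follows that pieces $K'\subset K$ satisfy $\xi(K')\leq\xi(K)$, with equality only if they are isotopic.

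\subsection{Lengths and areas of pieces}

\begin{lemma}
\label{lem:length}
\begin{enumerate}
\item[(a)] Given finitely many freely homotopic essential closed curves $c_i$, their class contains a polygonal curve $c^*$ with $|c^*|_g\leq|c_i|_g$ for all $i$ and all $g$.
\item[(b)] A piece $K$ is isotopic to pieces whose $g$-perimeter is arbitrarily close to $\ell_g(K)$.
\item[(c)] If $K$ is not an annulus, then $\ell_g(K)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a compact polygonal subsurface $W$ containing the curves and homotopies between them. Its path metric is locally CAT(0). So the class contains a closed local geodesic $c^*$, and every closed local geodesic is shortest in its class in $W$ \cite[Chapters II.4 and II.6]{BH}. A local geodesic is a polygonal curve that bends only at corners of $W$, where it makes an angle at least $\pi$ within $W$. This condition does not depend on $g$.

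(b) We use a theorem of Freedman, Hass and Scott \cite{FHS}: on a closed orientable Riemannian surface, shortest representatives of disjoint essential simple closed curves are simple, and any two are disjoint or equal. Take nearly shortest curves homotopic to the components of $\partial K$. Take a piece $W$ whose interior contains $K$, these curves and the homotopies. Close up $W$ by attaching one-holed tori. Choose a metric that dominates the flat one on $W$, agrees with it along the chosen curves, and is so large near $\partial W$ and outside $W$ that the shortest representatives stay in $W$. Separate any that coincide, and approximate them by polygons. This gives an embedded multicurve homotopic to $\partial K$, hence isotopic to it, of nearly minimal length.

(c) Suppose $\ell_g(K)=0$, and let $c$ be a boundary curve. It is homotopic to simple curves $c_i$ whose lengths tend to zero. Being essential, they leave every compact set. After passing to a subsequence, they bound with $c$ an increasing sequence of annuli. These lie on the side of $c$ away from $K$, since $K$ is not an annulus. Their union is closed, because the $c_i$ leave every compact set. So $S$ is obtained from $K$ by attaching a half-open annulus to each boundary curve, contrary to infinite type.
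\end{proof}

For an essential simple closed curve $c$, let $\cyl(c)$ be the supremum of the areas of embedded flat cylinders with core homotopic to $c$. Put $\cyl(c)=0$ if there are none.

\begin{lemma}
\label{lem:area}
Suppose each subsurface below has $g$-perimeter at most $\delta$ for some $g$, which may depend on the subsurface.
\begin{enumerate}
\item[(a)] A compact subsurface in which every loop is null-homotopic in $S$ has area at most $\delta^2$.
\item[(b)] An annular piece with core $c$ has area at most $\cyl(c)+\delta^2$.
\item[(c)] The areas of isotopic pieces $K,K'$ differ by at most $4\delta^2+2\sum_{c\subset\partial K}\cyl(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the coordinates are single valued, and the area is the integral of $x\,dy$ over the boundary. Each boundary curve contributes at most the square of its length.

For the other parts, let $c,c'$ be closed curves in the class of an essential simple curve. Let $\Delta$ be the signed area of the chain bounded by $c-c'$. We claim that for every $g$,
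\begin{equation}
\label{eq:area}
|\Delta|\leq\cyl(c)+|c|_g^2+|c'|_g^2.
\end{equation}
We may assume that $g$ is the identity and that the holonomy of $c$ is $(0,w)$ with $w\geq0$. Lift both curves to the annular cover of their class. There $x$ is single valued, and $\Delta=\int_cx\,dy-\int_{c'}x\,dy$. Let $x_1$ and $x_2$ be closest points of the intervals $x(c)$ and $x(c')$. Then $|\Delta|\leq w|x_1-x_2|+|c|^2+|c'|^2$.

Suppose $x_1\neq x_2$, and let $I$ be the open interval between them. Over $I$, the support of the chain bounded by the lifted curves is a union of components of $x^{-1}(I)$, on which $x$ is a proper submersion. It is nonempty, because $c$ is not null-homologous in the annulus. So it contains a flat cylinder of area $w|I|$ with core homotopic to $c$. The closed geodesics of this cylinder project to simple curves in $S$, since the class is primitive. The projections are disjoint, since otherwise $S$ would be a closed torus. This proves \eqref{eq:area}.

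Part (b) is immediate. For (c), compare each pair of corresponding boundary curves with the curve $c^*$ of Lemma \ref{lem:length}(a), using \eqref{eq:area} once in each of the two metrics.
\end{proof}

\subsection{A height function}
Fix $N\geq1$ and $0<a\leq1$. Define
$$a_N=a,\qquad a_{k-1}=\frac{a_k^2}{50N},\qquad \delta=a_0.$$
For $1\leq k\leq N$, let $\sK_k$ be the set of isotopy classes that contain a piece of complexity at most $k$, area at least $a_k$, and $g$-perimeter at most $\delta$ for some $g$. Put $L_0=\infty$, and
$$L_k(g)=\inf_{K\in\sK_k}\ell_g(K),\qquad \rho_k(g)=\tfrac12\min\{\delta,L_{k-1}(g)\}.$$

\begin{lemma}
\label{lem:finite}
At most $5/a_k$ classes $K\in\sK_k$ satisfy $\ell_g(K)<\rho_k(g)$.
\end{lemma}

\begin{proof}
We first show that each such class has a representative of area at least $a_k/2$ and $g$-perimeter less than $\rho_k(g)$. If $k=1$, take a flat cylinder provided by Lemma \ref{lem:area}(b). If $k\geq2$, every boundary curve $c$ has $\cyl(c)\leq a_{k-1}$. Indeed, a larger cylinder would belong to $\sK_{k-1}$, because some matrix makes its core short, and its $g$-perimeter would be less than $L_{k-1}(g)$. So the representative given by Lemma \ref{lem:length}(b) has area at least $a_k-4\delta^2-2(N+1)a_{k-1}\geq a_k/2$.

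Suppose there are $\lceil4/a_k\rceil$ such classes. The areas of their representatives sum to at least $2$, so the areas of the pairwise intersections sum to at least $1$. Thus two non-isotopic representatives satisfy $\Area(K_1\cap K_2)>a_k^2/13$. Make their boundaries transverse, and shrink the intersection slightly into the interior of both. We obtain a compact subsurface of area greater than $a_k^2/13$ and $g$-perimeter less than $2\rho_k(g)\leq\delta$.

Discard the components in which all loops are null-homotopic. By Lemma \ref{lem:area}(a) this costs area at most $\delta^2$, so some component remains. If $k=1$, the annuli $K_1$ and $K_2$ now share an essential curve and are isotopic, a contradiction.

Let $k\geq2$. In the remaining components, fill in the disks bounded by null-homotopic boundary curves. These disks contain no essential curve, so we obtain disjoint pieces lying in both $K_1$ and $K_2$. Each has complexity less than $k$, since otherwise it would be isotopic to both. By Euler characteristic, at most $N$ of them are not annuli. The annuli fall into at most $2N$ isotopy classes. Replace those of each class by a single annulus that contains them and is bounded by two of their boundary curves. One of the resulting pieces has area at least
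$$\frac{a_k^2/13-\delta^2}{3N}\geq a_{k-1}.$$
Its class belongs to $\sK_{k-1}$, and its $g$-perimeter is less than $L_{k-1}(g)$. This is a contradiction.
\end{proof}

Every class in $\sK_k$ has $\ell_g>0$, by Lemmas \ref{lem:length}(c) and \ref{lem:area}(b). So Lemma \ref{lem:finite} and induction on $k$ give $L_k(g)>0$. For an integer $b\geq2$ we can therefore define finite functions
$$\Psi(g)=\max_{1\leq k\leq N}\frac{b^{-2k}}{L_k(g)},\qquad\Phi(g)=\max\{\Psi(g),1/\delta\}.$$
For $0\leq j<b^2$ let $M_j=g^{\log b}u_{j/b^2}$, so that $M_j(x,y)=(x/b,\,by-jx/b)$.

\begin{lemma}
\label{lem:drift}
There is a constant $C$, depending only on $N$ and $a$, such that for all $g$,
$$\sum_{j}\Psi(M_jg)\leq Cb\log b\cdot\Phi(g).$$
\end{lemma}

\begin{proof}
Let $w=(x,y)$ be a unit vector. If $|x|\leq|y|/2$, then $|M_jw|\geq b/\sqrt5$ for all $j$. Otherwise $|M_jw|\geq\max\{1,|j-b^2y/x|\}/(\sqrt5\,b)$. In both cases $\sum_j1/|M_jw|\leq C_0b\log b$, with $C_0$ absolute. By convexity of the reciprocal, every polygonal multicurve $c$ then satisfies $\sum_j1/|c|_{M_jg}\leq C_0b\log b/|c|_g$.

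For $K\in\sK_k$, Lemma \ref{lem:length}(a) gives one multicurve homotopic to $\partial K$ whose $M_jg$-length is at most $2\ell_{M_jg}(K)$ for every $j$. Hence
$$\sum_j\frac1{\ell_{M_jg}(K)}\leq\frac{2C_0b\log b}{\ell_g(K)}.$$
We use this for the classes counted in Lemma \ref{lem:finite}. Every other class has $\ell_{M_jg}\geq\rho_k(g)/(2b)$, since $\|M_j^{-1}\|\leq2b$. Thus
$$\sum_j\frac1{L_k(M_jg)}\leq\frac{10C_0b\log b}{a_kL_k(g)}+\frac{2b^3}{\rho_k(g)}.$$
After multiplication by $b^{-2k}$, the last term is at most $4b\,\Phi(g)$. Now sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
By taking a countable union, it suffices to treat the slopes that are pinched with the fixed constants $N$ and $a$.

Give $g$ the weight $\omega(g)=1$ if $\Psi(g)\geq1/\delta$, and the weight $\omega(g)=1/b$ otherwise. By Lemma \ref{lem:drift},
$$\sum_j\omega(M_jg)\Phi(M_jg)\leq Cb\log b\cdot\Phi(g)+b/\delta\leq C'b\log b\cdot\Phi(g),$$
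with $C'$ independent of $b$. For a word $j_1\dots j_n$ write $g_i=M_{j_i}\cdots M_{j_1}$. Iterating the inequality and using $\Phi\geq1/\delta$ gives
$$\sum_{j_1,\dots,j_n}\ \prod_{i=1}^n\omega(g_i)\leq\delta\,\Phi(\mathrm{id})\,(C'b\log b)^n.$$
Fix $\eta>0$. It follows that the number of words for which at most $\eta n$ of the $g_i$ have weight $1/b$ is $O\big((C'b^{1+\eta}\log b)^n\big)$.

Now let $s=\sum j_ib^{-2i}$ be a pinched slope. Then $g^{i\log b}u_s=u_{s'}g_i$ for some $s'\in[0,1]$. So a piece of perimeter $\delta'$ in $g^tu_s(S,\alpha)$, where $i\log b\leq t\leq(i+1)\log b$, has $g_i$-perimeter at most $2b\delta'$. Taking $\delta'=\delta b^{-2N-1}/2$, we see that $\omega(g_i)=1$ for a set of $i$ of density one. Thus, for all large $n$, the first $n$ digits of $s$ form one of the words just counted. Each word determines an interval of length $b^{-2n}$. The dimension is therefore at most
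$$\frac{\log(C'b^{1+\eta}\log b)}{2\log b}.$$
Let $\eta\to0$ and $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\alpha$ has finitely many zeros. Loops around them are independent in $H_1(S^\circ)$, so by Lemma \ref{lem:graph} they can be chosen as part of a basis of $\pi_1(S^\circ)$. A random cover of $S$ is then a random cover of $S^\circ$, conditioned on these loops having trivial monodromy. This event has positive probability, so every direction that is $G$-exceptional for $S$ is $G$-exceptional for $S^\circ$.

We may thus assume that $[G,G]$ is transitive or that there are no zeros. If the slope $s\in[0,1)$ is $G$-exceptional, then $u_s(S,\alpha)$ is pinched by Proposition \ref{prop:pinched}. Apply Theorem \ref{thm:dimension}, and rotate the surface to reach the other directions.
\end{proof}

\section{Examples of exceptional directions}
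\label{sect:example}

In this section we prove Theorem \ref{thm:example}. Let $q_k=2^{k!}$, so that $q_k=q_{k-1}^k$, and let $\lambda=\sum_{k\geq1}1/q_k$. Then
$$q_k\lambda=P_k+\eta_k,\qquad\text{where $P_k$ is an odd integer and }\ q_k^{-k}\leq\eta_k\leq2q_k^{-k}.$$
Our surface $S$ is the torus $\T=\R^2/\Z^2$ with the origin and the points $z_i=(i!\,\eta_i,0)$, $i\geq k_0$, removed. Here $k_0$ is large enough for all the estimates below. Every irrational direction on $S$ is uniquely ergodic.

We will find directions in which the punctures can be gathered, again and again, into a thin triangle without changing the monodromy outside it.

\subsection{A tree of directions}
We begin with a lattice point count.

\begin{lemma}
\label{lem:lattice}
There are constants $B\geq1$ and $c>0$ such that every lattice in $\R^2$ generated by vectors of length at most $2/B$ has at least $c/\mathrm{covolume}$ primitive points in $[1,2]^2$.
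\end{lemma}

\begin{proof}
Take a reduced basis with $|b_1|\leq|b_2|\leq2/B$. The square contains the points $n_1b_1+n_2b_2$ with $n_i\in I_i$, where $I_i$ is an interval of length $l_i=1/(2|b_i|)$ contained in $[-6l_i,6l_i]$. By M\"obius inversion, the number of coprime pairs with $n_2\neq0$ is
$$\sum_{e\leq6l_2}\mu(e)\Big(\frac{l_1}e+O(1)\Big)\Big(\frac{l_2}e+O(1)\Big)=\frac6{\pi^2}l_1l_2+O(l_1\log l_2).$$
Since $l_2\geq B/4$ and the covolume is comparable to $|b_1||b_2|$, any large $B$ works.
\end{proof}

Write $\hgt(z)$ for the second coordinate of a vector $z$. A \emph{state} is a pair $(w,v)$, where $w\in(\lambda,0)+\Z^2$, the vector $v\in\Z^2$ is primitive, and $0<\hgt(w)\leq\hgt(v)$. In this section $\delta$ denotes $|w\times v|$. We build a tree of states in stages $k\geq k_0$. Along each branch, the first state of stage $k$ will satisfy
\begin{equation}
\label{eq:start}
q_{k-1}^{-5}\leq\delta\leq q_{k-1}^{-3},\qquad q_kq_{k-1}^{-5}\leq\hgt(v)\leq q_k.
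\end{equation}
The root is $w=(\lambda,q^{k_0-5})$, $v=(P_{k_0-1},q^{k_0-4})$, where $q=q_{k_0-1}$. It satisfies \eqref{eq:start} for $k=k_0$.

Every child $(w',v')$ of a state $(w,v)$ of stage $k$ has $w'=w+k!\,v$. Thus $|w'\times v|=\delta$ and $\hgt(v)\leq\hgt(w')\leq2k!\hgt(v)$. We choose $v'$ in one of two ways.

\emph{Branching steps.} Let $l=\lfloor\sqrt k\rfloor$. Stage $k$ begins with one step for each of the numbers $X=q_k^{1+i/l}$, $1\leq i\leq l(k-5)$, in increasing order. The children at this step are given by all primitive $v'$ with
$$B\delta\leq w'\times v'\leq2B\delta,\qquad X\leq\hgt(v')\leq2X.$$
There are fewer than $k^2$ steps, and $(2B)^{k^2}\leq q_{k-1}$. So throughout stage $k$ we have
\begin{equation}
\label{eq:stage}
q_{k-1}^{-5}\leq\delta\leq q_{k-1}^{-2},\qquad\hgt(v)\leq2q_k^{k-4},
\end{equation}
and at each branching step $X/\hgt(v)\geq\frac12q_{k-1}^{\sqrt k}$.

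To count the children, extend $v$ to a basis $v,u$ of $\Z^2$ with $|w'\times u|\leq\delta$. Then $|\hgt(u)|\leq\hgt(w')/\delta+\hgt(v)\leq X/B$. So Lemma \ref{lem:lattice} applies to the image of $\Z^2$ under $z\mapsto\big((w'\times z)/(B\delta),\,\hgt(z)/X\big)$. The number of children is at least
\begin{equation}
\label{eq:children}
c\,\delta X/\hgt(w')=\big(X/\hgt(v)\big)^{1-o(1)}\qquad\text{as }k\to\infty.
\end{equation}

\emph{The closing step.} The last state of stage $k$ has $\hgt(v)\geq q_k^{k-4}$. Its only child is defined by
\begin{equation}
\label{eq:closing}
q_kw'-(\eta_k,0)=e\,v',\qquad\text{with $v'$ primitive and $e$ a positive integer.}
\end{equation}
The left side is an integer vector. By \eqref{eq:stage}, its cross product with $v$ is nonzero and at most $2q_k\delta$ in absolute value. So $e\leq2q_k\delta$, and
$$\frac{\hgt(w')}{2\delta}\leq\hgt(v')\leq q_k\hgt(w'),\qquad|w'\times v'|=\frac{\eta_k\hgt(v')}{q_k}.$$
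In particular $q_k^{k-4}\leq\hgt(v')\leq4k!\,q_k^{k-3}$. Hence the child satisfies \eqref{eq:start} for $k+1$, and it opens the next stage.

Both kinds of step in stage $k$ satisfy
\begin{equation}
\label{eq:growth}
\hgt(v')\geq\tfrac12q_{k-1}^2\hgt(w').
\end{equation}

For $z=(x,y)$ put $s(z)=x/y$. Consider an infinite branch $(w_j,v_j)_{j\geq0}$, and let $k(j)$ be the stage of its $j$-th state. By \eqref{eq:stage} and \eqref{eq:growth}, the sequence $s(v_0),s(w_1),s(v_1),\dots$ converges to a number $s$, with
\begin{equation}
\label{eq:slope}
|s-s(v_j)|,\ |s-s(w_{j+1})|\ \leq\ 3\,q_{k(j)-1}^{-2}\hgt(v_j)^{-2}.
\end{equation}
This forces $s$ to be irrational. Let $\Theta$ be the set of all the resulting directions $(s,1)$.

\begin{lemma}
\label{lem:lower}
The set $\Theta$ has Hausdorff dimension at least $1/2$.
\end{lemma}

\begin{proof}
Put a probability measure on the branches by dividing the mass of each state equally among its children. Consider a state created by a branching step of stage $k$ with parameter $X$. The earlier closing steps multiply $\hgt(v)$ by at most $\prod_{i<k}q_i^2=X^{o(1)}$ in total. So by \eqref{eq:children} the state has mass at most $X^{-1+o(1)}$.

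Distinct children at this step have values of $s(v')$ at least $1/(4X^2)$ apart. By \eqref{eq:slope}, branches that separate at this step or earlier have limits at least $1/(8X^2)$ apart. Hence any shorter interval has mass at most $X^{-1+o(1)}$. Consecutive parameters $X<X'$ satisfy $\log X'/\log X\to1$, also when they belong to different stages. Thus an interval of length $\rho$ has mass at most $\rho^{1/2-o(1)}$ as $\rho\to0$, and the mass distribution principle applies.
\end{proof}

\subsection{Non-ergodic covers}
Fix a branch. For $j\geq0$ and $k=k(j)$, let $\Sigma_j\subset\R^2$ consist of
$$0,\qquad z_i\quad(i\geq k),\qquad i!\,q_i\,w_{j+1}\quad(k_0\leq i<k).$$
This set contains exactly one lift of each puncture. It lies in the closed triangle $D_j$ with vertices $0$, $z_k$ and $k!\,q_{k-1}w_{j+1}$.

Now let $j\geq1$, and write $k=k(j)$, $v=v_j$, $\delta=|w_j\times v_j|$ and $\beta_k=k!/q_{k-1}$. Call $z\times v$ the \emph{level} of $z$. We record four facts.
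\begin{enumerate}
\item In passing from $\Sigma_{j-1}$ to $\Sigma_j$, only the lifts with $i<k$ move, and each moves by an integer multiple of $(k-1)!\,v$. When $k(j-1)=k-1$, this follows for $i=k-1$ from \eqref{eq:closing}.
\item The levels of the moving lifts have the distinct absolute values $i!\,q_i\delta$. The levels of the other lifts have absolute value at most $4k!\,q_k^{-4}<\delta$.
\item Both $D_{j-1}$ and $D_j$ lie in the strip $|z\times v|\leq\beta_k$, by \eqref{eq:stage} and fact (2).
\item A line parallel to $v$ meets either triangle in a segment shorter than $v$. Indeed, $D_{j-1}$ has height less than $\hgt(v)$ by \eqref{eq:growth}. On $D_j$, the function $z\mapsto w_{j+1}\times z$ varies by only $k!\,\eta_k\hgt(w_{j+1})<\delta$.
\end{enumerate}
By the last two facts, the triangles embed in $\T$. So $E_j=\T\smallsetminus D_j$ is a one-holed torus in $S$. Let $F_j$ be the complement in $\T$ of the image of the strip $|z\times v|<2\beta_k$. It is an annulus of area $1-4\beta_k$, contained in $E_{j-1}\cap E_j$.

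\begin{lemma}
\label{lem:twist}
Suppose $k(j)>d$. In any degree $d$ cover of $S$, two points over $F_j$ can be joined over $E_{j-1}$ if and only if they can be joined over $E_j$.
\end{lemma}

\begin{proof}
By facts (3) and (4), there are arcs $\sigma,\sigma'$ crossing the strip $|z\times v|\leq2\beta_k$ with the following properties. They have the same endpoints and meet each level once. The triangle $D_{j-1}$ lies strictly between $\sigma$ and $\sigma+v$, and $D_j$ lies strictly between $\sigma'$ and $\sigma'+v$. Then $E_{j-1}$ deformation retracts to $F_j\cup\sigma$, and $E_j$ to $F_j\cup\sigma'$. So it suffices to show that the two arcs have the same monodromy.

By facts (1) and (2), there is a shear $\psi(z)=z+f(z\times v)v$, supported in the strip, that takes $\Sigma_{j-1}$ to $\Sigma_j$ and has $f$ locally constant near the levels of the punctures. It induces on $S$ a finite product of powers of disjoint Dehn twists, with exponents divisible by $(k-1)!$. These exponents are multiples of $d!$, so $\psi(\sigma)$ and $\sigma$ have the same monodromy. The set $\Sigma_j$ lies strictly between $\psi(\sigma)$ and $\psi(\sigma)+v$, and also between $\sigma'$ and $\sigma'+v$. So the linear homotopy from $\psi(\sigma)$ to $\sigma'$ along the level lines avoids the punctures.
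\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix a branch, its direction $(s,1)$, and an index $j_0$ with $k(j_0)>d$. By Lemma \ref{lem:graph}, a random cover is disconnected over $E_{j_0}$ with probability $1-p_2(G)$. We show that such a cover is not ergodic in direction $(s,1)$.

Let $A_{j_0}$ be a component over $E_{j_0}$, of degree $d'<d$. Lemma \ref{lem:twist} gives, for each $j>j_0$, a component $A_j$ over $E_j$ of degree $d'$ that agrees with $A_{j-1}$ over $F_j$. Each stage has at most $k^2$ states on the branch, so
$$\sum_j\Area(A_{j-1}\triangle A_j)\leq4d\sum_kk^2\beta_k<\infty.$$
Thus $A_j$ converges in measure to a set $A$ of area $d'$, in a cover of area $d$.

By \eqref{eq:slope}, the width of $D_j$ transverse to $(s,1)$ is at most $k!\,\eta_k+6(k!)^2/q_{k-1}$, where $k=k(j)$. This tends to zero, as does the area of $D_j$. So for any fixed time, the points whose orbits meet $D_j$ within that time have area tending to zero. An orbit can enter or leave $A_j$ only over $D_j$. It follows that $A$ is invariant up to null sets, and the cover is not ergodic.

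The probability of ergodicity is therefore at most $p_2(G)$, and Theorem \ref{thm:bound} gives equality. Finally, $\Theta$ has dimension exactly $1/2$, by Lemma \ref{lem:lower} and Theorem \ref{thm:main}.
\end{proof}

\end{document}
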